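\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\reals{\mathbb{R}}
\def\inte{\mathop{\rm int}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Edgeworth's recontracting without transferable utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper asks whether a sequence of myopic coalitional blocks can take a market of $n$ agents to its core when utility is not transferable. We assume that the members of a coalition can compensate each other, possibly at nonlinear rates, and that deserted partners fall back on their own resources. In superadditive games with a nonempty core, and thus in classical exchange economies, $n+1$ blocks suffice from any starting point. This bound is optimal for superadditive games. Without superadditivity, $(k+\frac52)n$ blocks suffice if coalitions have at most $k$ members and every subgame has a nonempty core. A nonempty core alone is enough in roommate markets with income effects, and in games with transferable utility, where we replace the known quadratic bound by $\frac92n$. A five-agent example shows that it is not enough in general.
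\end{abstract}

\section{Introduction}

In Edgeworth's~\cite{edg} description of a market, agents make provisional contracts and break them whenever a group of them can do better on its own. The outcomes at which this recontracting stops form the core. The definition of the core does not say, however, that recontracting can ever get there. A blocking coalition harms the partners it leaves behind, they form new coalitions in turn, and the process may cycle. The core is called {\em accessible} if it can be reached from every outcome by a finite sequence of blocks.

Feldman~\cite{fel} and Green~\cite{gre} gave the first conditions under which random recontracting ends in the core; see also \cite{sv}. Feldman works with finitely many allocations, while Green needs nondegeneracy assumptions under which a random proposal can hit the core. The general theory developed since then assumes transferable utility. Sengupta and Sengupta~\cite{ss} proved that a nonempty core is accessible if the agents outside a blocking coalition may be paid arbitrarily, and B\'eal, R\'emila and Solal~\cite{brs1} found the optimal number $n-1$ of such blocks. K\'oczy and Lauwers~\cite{kl} proved accessibility under the more demanding rule that deserted partners are left alone and everybody else keeps their contracts. The best bound we know of for this rule is $(n^2+4n)/4$, due to \cite{brs2}. See \cite{dhss} for a related stability concept.

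Paths to stability have also been found in particular markets. For matching without money, see \cite{rv,dmx}. Quasilinear markets are treated in \cite{cfy,fy} and in \cite{bir}, which gives a linear bound for roommates. Bando and Kawasaki~\cite{bk} allow for income effects in two-sided one-to-one matching. We are not aware of an accessibility theorem that covers all classical exchange economies, or general games without transferable utility.

This paper gives such theorems under the rule of K\'oczy and Lauwers. We find that a nonempty core of a superadditive game can be reached in $n+1$ blocks, and that this number cannot be lowered. No convexity, smoothness or nondegeneracy is needed. In general games, the only obstruction to accessibility is a subgame with an empty core. If there is none, the core can be reached in $(k+\frac52)n$ blocks, where $k$ bounds the size of the coalitions. The obstruction is harmless with transferable utility and in roommate markets with income effects, and there $\frac92n$ blocks suffice. In general it is real: the theorem of K\'oczy and Lauwers fails without transferable utility from five agents on. The theorem of Sengupta and Sengupta fails already with three.

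The proofs for transferable utility fix a core outcome and reduce the set of agents who are paid more than in it \cite{ss,kl}. They rely on adding up payoffs, which has no meaning here. We reduce instead the set of agents who are paid anything at all, by giving the whole surplus of each block to one of them. When a coalition of unpaid agents forms, we leave the division of its gains open until the end of the construction. Only then do we choose the core outcome to aim at.

Section~\ref{sec:model} describes the games and the recontracting rule, and Section~\ref{sec:surplus} expresses blocks in terms of surplus. Superadditive games are treated in Section~\ref{sec:super} and general games in Section~\ref{sec:general}. Section~\ref{sec:random} draws conclusions for random recontracting. The counterexamples are collected in Section~\ref{sec:ex}.

\section{Outcomes and blocks}\label{sec:model}

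Consider a set $I$ of $n$ agents. A {\em coalition} is a nonempty subset of $I$. For $x\in\reals^I$, we write $x_S$ for the restriction of $x$ to $S$ and $x(S)=\sum_{i\in S}x_i$. Inequalities between vectors are componentwise, and $e_i$ is the $i$th unit vector.

A {\em game} assigns to each coalition $S$ a compact set $V(S)\subset\reals^S_+$ of attainable payoffs. The set is empty if $S$ cannot form. Payoffs are measured from what an agent gets alone, so $V(\{i\})=\{0\}$. We say that $S$ {\em blocks} $x\in\reals^I_+$ if there is a $y\in V(S)$ with $y\ge x_S$ and $y\ne x_S$. A vector of $V(S)$ is {\em efficient} if it is maximal in $V(S)$. A coalition is {\em productive} if it blocks $0$. Blocking coalitions are productive, and productive coalitions have at least two members.

An {\em outcome} is a pair $(P,x)$, where $P$ is a partition of $I$ and $x_S\in V(S)$ for all $S\in P$. The {\em core} is the set of outcomes whose payoff vector is not blocked by any coalition. The {\em subgame} on $G\subset I$ is the restriction of $V$ to the coalitions in $G$. We regard the core of the subgame on $\emptyset$ as nonempty.

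A {\em block} changes an outcome $(P,x)$ as follows.
\begin{enumerate}
\item A coalition $S$ that blocks $x$ forms and chooses an efficient $y\in V(S)$ with $y\ge x_S$.
\item The agents outside $S$ whose coalition in $P$ meets $S$ are {\em deserted}. They become singletons with payoff zero.
\item The coalitions of $P$ that do not meet $S$ stay, with their payoffs.
\end{enumerate}
This is the outsider independent domination of \cite{kl}. A {\em path} is a finite sequence of blocks, each applied to the outcome left by the previous one.

The following is the usual condition of nonlevelness, and it is in force throughout the paper. Interiors are taken relative to $\reals^S_+$.

\begin{assumption}\label{ass:nl}
If $y\in V(S)$ and $x\in\reals^S_+$ satisfy $x\le y$ and $x\ne y$, then $x\in\inte V(S)$.
\end{assumption}

Assumption~\ref{ass:nl} says that a member who gives up something can make all the others a little better off. It puts no restriction on the rates at which this happens.

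\begin{example}[Transferable utility]\label{ex:tu}
A game has {\em transferable utility} if $V(S)=\{x\in\reals^S_+\mid x(S)\le v(S)\}$ for a real function $v$ with $v(\{i\})=0$. Assumption~\ref{ass:nl} holds, and $S$ blocks $x$ if and only if $x(S)<v(S)$.
\end{example}

\begin{example}[Exchange economies]\label{ex:ee}
Let agent $i$ have an endowment $\omega_i\in\reals^\ell_+$ and a continuous, strictly increasing utility function $u_i$ on $\reals^\ell_+$. Let $V(S)$ consist of the $y\in\reals^S_+$ for which there are bundles $c_i\in\reals^\ell_+$ with
\[
\sum_{i\in S}c_i=\sum_{i\in S}\omega_i,\qquad u_i(c_i)\ge u_i(\omega_i)+y_i\quad\forall i\in S.
\]
If $0\le x\le y$ and $x_i<y_i$, then $u_i(c_i)>u_i(\omega_i)+x_i\ge u_i(0)$, so $c_i\ne0$. Sharing a small fraction of $c_i$ among the other members gives every member strictly more than in $x$. Assumption~\ref{ass:nl} thus holds. When $y$ is efficient, the utility constraints hold with equality. In a block, then, the members of $S$ redistribute their endowments efficiently, and the deserted agents return to theirs.
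\end{example}

\begin{example}[Matching with income effects]\label{ex:match}
Suppose that only certain pairs can form. If $i$ is matched with $j$ and receives a transfer $t$, the two get $u_{ij}(t)$ and $u_{ji}(-t)$, where the functions are increasing bijections of $\reals$. Let $V(\{i,j\})$ consist of the nonnegative vectors that lie below such a pair of utilities. Assumption~\ref{ass:nl} holds. The market is two-sided if the possible pairs form a bipartite graph, and a {\em roommate market} in general. Job markets, where a coalition consists of a firm and its workers, are described in the same way.
\end{example}

\section{The surplus of a coalition}\label{sec:surplus}

Let $S$ block $x$ and let $g\in\reals^S_+\setminus\{0\}$. The {\em surplus} of $S$ in terms of the {\em numeraire} $g$ is
\[
\sigma_S(x,g):=\max\{r\ge0\mid x_S+rg\in V(S)\}.
\]
This is a counterpart in payoff space of the benefit function of Luenberger~\cite{lue}. Pennanen~\cite{pen} shows that the analogous surplus of the whole market vanishes exactly at Pareto allocations, and reaches them by repeating surplus maximizing trades. We apply such trades to coalitions and let the numeraire vary from one block to the next.

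\begin{lemma}\label{lem:surplus}
Let $S$ be a coalition and let $x,z\in\reals^I_+$.
\begin{enumerate}
\item[(a)] $S$ blocks $x$ if and only if $x_S\in\inte V(S)$. In that case, it blocks every $x'\in\reals^I_+$ with $x'_S\le x_S$.
\item[(b)] If $S$ blocks $x$, then $\sigma_S(x,g)>0$, the vector $x_S+\sigma_S(x,g)g$ is efficient, and $\sigma_S$ is continuous at $(x,g)$.
\item[(c)] If $S$ blocks $x$ but not $z$, and $x_S\le z_S$, then there is an efficient $y\in V(S)$ with $x_S\le y\le z_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Assumption~\ref{ass:nl} and the definition of blocking. It gives $\sigma_S(x,g)>0$. If $x_S+\sigma_S(x,g)g$ were not efficient, it would be an interior point, contrary to the maximality of the surplus. Upper semicontinuity of $\sigma_S$ follows from the compactness of $V(S)$. For $0\le r<\sigma_S(x,g)$, Assumption~\ref{ass:nl} gives $x_S+rg\in\inte V(S)$, so $x'_S+rg'\in V(S)$ for all $(x',g')$ near $(x,g)$. This is lower semicontinuity.

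In (c), we have $x_S\ne z_S$, so we may take $g=z_S-x_S$. Since $S$ does not block $z$, we have $\sigma_S(x,g)\le1$, and $y=x_S+\sigma_S(x,g)g$ will do.
\end{proof}

Every block is thus given by a coalition $S$ and a numeraire $g$ in the unit simplex of $\reals^S$, through $y=x_S+\sigma_S(x,g)g$. When $g=e_i$, we say that $S$ blocks {\em in favor of} $i$. Such a block raises the payoff of $i$ and leaves those of the other members of $S$ unchanged.

\section{Recontracting in superadditive games}\label{sec:super}

In an exchange economy, two disjoint coalitions can always join and keep their allocations. This is the only property of the economy, besides Assumption~\ref{ass:nl}, that we need.

\begin{assumption}\label{ass:sa}
$V(S)\times V(T)\subset V(S\cup T)$ for all disjoint coalitions $S$ and $T$.
\end{assumption}

\begin{theorem}\label{thm:super}
Under Assumptions~\ref{ass:nl} and \ref{ass:sa}, a nonempty core can be reached from every outcome in at most $n+1$ blocks.
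\end{theorem}

\begin{proof}
Let $z$ be the payoff vector of a core outcome. By Assumption~\ref{ass:sa}, $z$ is an efficient vector of $V(I)$. Denote the current outcome by $(P,x)$ and let $K=\{i\mid x_i>0\}$. We start with two observations.
\begin{enumerate}
\item[(i)] If $x\le z$, then either $x=z$ or $I$ can block and choose $z$. One block thus suffices if $K=\emptyset$. Two suffice if a blocking coalition $S$ deserts all of $K$. Indeed, then $x_S=0$, and $S$ can choose $y\le z_S$ by Lemma~\ref{lem:surplus}(c).
\item[(ii)] If $S$ blocks and $L$ is the set of members of $K$ that it deserts, then $I\setminus L$ blocks and deserts exactly $L$. Indeed, $I\setminus L$ is the disjoint union of $S$, the coalitions of $P$ that do not meet $S$, and some agents with payoff zero, so Assumption~\ref{ass:sa} applies.
\end{enumerate}

Call the outcome {\em simple} if $K$ is contained in one coalition $E\in P$. We claim that the core can then be reached in $3$ blocks if some productive coalition is disjoint from $E$, and in $|K|+1$ blocks otherwise. By (i), we may assume that $K\ne\emptyset$.

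If a productive coalition $T$ is disjoint from $E$, it blocks without deserting any member of $K$. By (ii), $I$ can block in favor of a member of $K$. After this, $T$ still blocks and it now deserts all of $K$. Two more blocks suffice by (i).

Otherwise, every blocking coalition $S$ meets $E$, so the members of $K$ that it deserts are those of $K\setminus S$. We use induction on $|K|$ and assume that the outcome is not in the core. There are three cases.

If every blocking coalition contains $K$, then $I$ blocks by (ii). Let it do so in favor of a member of $K$. The new payoff vector $x'\ge x$ is efficient in $V(I)$ and vanishes outside $K$. A coalition that blocks $x'$ also blocks $x$, so it contains $K$. By Assumption~\ref{ass:sa}, $I$ would then block $x'$, which is impossible. The core has thus been reached.

If some blocking coalition is disjoint from $K$, then $2\le|K|+1$ blocks suffice by (i).

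In the remaining case, there is a blocking $S$ for which $L=K\setminus S$ is neither empty nor all of $K$. Let $I\setminus L$ block in favor of a member of $K\setminus L$. The new outcome is simple, with $I\setminus L$ and $K\setminus L$ in place of $E$ and $K$. If $|L|=1$, no productive coalition is disjoint from $I\setminus L$, and the total is at most $1+|K|$ blocks. If $|L|\ge2$, then $|K|\ge3$ and the total is at most $1+\max\{3,|K|-1\}\le|K|+1$. This proves the claim, and the theorem for simple outcomes (the case $n=1$ being trivial).

Assume now that the outcome is neither simple nor in the core. Then $P$ has two productive coalitions, so $n\ge4$. Suppose first that some blocking coalition deserts a set $L\ne\emptyset$ of members of $K$. If $L=K$, we use (i). If not, we let $I\setminus L$ block in favor of a member of $K\setminus L$. This gives a simple outcome with at most $n-1$ positive payoffs, and the total is at most $1+\max\{3,n\}=n+1$.

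Suppose finally that no blocking coalition deserts a member of $K$. Let $I$ block in favor of a member of $K$, with resulting payoffs $x'$. By the claim, $|K|+1$ further blocks suffice, which settles the case $K\ne I$. Let $K=I$ and let $S$ block $x'$. Then $S\ne I$, and $S$ blocks $x$ without deserting anybody, so it is a union of coalitions of $P$. These have at least two members each, so $|S|\le n-2$. When $S$ blocks $x'$ in favor of one of its members, we get a simple outcome with at most $n-2$ positive payoffs. The total is at most $2+\max\{3,n-1\}=n+1$.
\end{proof}

Scarf~\cite{sca} proved that an exchange economy with continuous convex preferences has an allocation on which no coalition can improve strictly for all its members. By Lemma~\ref{lem:surplus}(a), such an allocation is in the core in our sense.

\begin{corollary}\label{cor:ee}
In the economy of Example~\ref{ex:ee} with quasiconcave utility functions, every individually rational allocation can be turned into a core allocation by at most $n+1$ blocks. Quasiconcavity is not needed if the core is nonempty.
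\end{corollary}

\begin{remark}[Reorganization of outsiders]
Accessibility persists if, after a block by $S$, the agents in $U=I\setminus S$ form one coalition and may choose any efficient vector of $V(U)$. We use the comparison with a core payoff $z$ from \cite{ss,kl}. By Lemma~\ref{lem:surplus}(c), we can fix for each $U$ an efficient $y^U\le z_U$, which $U$ will always choose. Let $O=\{i\mid x_i>z_i\}$. If $O=\emptyset$, at most one more block is needed. If a blocking coalition $S$ misses a member of $O$, let it block in favor of a member of $S\cap O$ or, if there is none, with $y\le z_S$. This makes $O$ smaller. As long as all blocking coalitions contain $O$, let them block in favor of a fixed $o\in O$. During such a phase, $O$ does not change, and each $x_j$ with $j\ne o$ equals its value at the start of the phase or one of the numbers $y^U_j$. The new value of $x_o$ is determined by $S$ and the other payoffs, so it has finitely many possible values. Since it increases strictly, the phase is finite.
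\end{remark}

\section{Paths to the core in general games}\label{sec:general}

We now drop Assumption~\ref{ass:sa}. Let $k\ge2$ be an upper bound on the size of productive coalitions. One can always take $k=n$.

Consider a path that ends at $(P,x)$. A coalition $D\in P$ is {\em active} if $x_D\ne0$. If any block of the path meets an active $D$, then the last such block is the one that formed $D$. We call $D$ {\em free} if there is such a block and all members of $D$ had payoff zero just before it. The other active coalitions are {\em tied}. In particular, all active coalitions of the empty path are tied.

When a free coalition $D$ formed, it could have chosen any efficient vector of $V(D)$. No later block involves a member of $D$, so the later blocks remain valid if this choice is changed. A {\em version} of the path is obtained by changing the choices of any of the free coalitions. All versions have the same length, the same final partition and the same free and tied coalitions. Their final payoffs differ only on the free coalitions, where all combinations of efficient vectors occur. We write
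\begin{itemize}
\item $X$ for the set of final payoff vectors of the versions,
\item $F$ for the union of the tied coalitions,
\item $K$ for the set of agents in $F$ with a positive payoff.
\end{itemize}
A {\em challenge} is a coalition that meets $F$ and blocks some vector of $X$. The path is {\em closed} if it has no challenges. The following lemma is the main step. It makes no assumption on the core.

\begin{lemma}\label{lem:closed}
From every outcome there is a closed path with at most $(k+2)n+|F|/2$ blocks. With transferable utility, $k$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Call a challenge {\em minor} if it meets only one active coalition $E$, which is then tied, and contains $E\cap K$. The other challenges are {\em major}. Let $m$ be the number of active coalitions and
\[
\Phi:=|K|+km.
\]
For the empty path, $\Phi\le n+kn/2$.

We first show that a major challenge $S$ can be used to lower $\Phi$ by one block. Pass to a version whose final payoff vector $x$ is blocked by $S$. If $x_S=0$, let $S$ block in any way, so that it becomes free. Otherwise, let it block in favor of a member with a positive payoff. The active coalitions that meet $S$ disappear, $S$ becomes active, and the other active coalitions keep their status. The only agents who can enter $K$ are members of $S$ who had a positive payoff in a free coalition. If $S$ meets only one active coalition, then $m$ is unchanged, nobody enters $K$, and some member of $K$ is deserted. If $S$ meets several, then $m$ falls by at least one. At most $k-1$ agents enter $K$, because $S$ contains a member of $F$. In both cases, $\Phi$ falls by at least one.

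With transferable utility, we use $\Phi=|K|+2m$ and choose the version with more care. Each free $D$ that meets $S$ gives all of $v(D)$ to one member, who is taken outside $S$ if possible. This does not raise $x(S)$, so $S$ still blocks. If $S$ meets $j\ge1$ free coalitions, then at most $j$ agents enter $K$. Since $S$ also meets a tied coalition, $m$ falls by at least $j$, so $\Phi$ falls. If $j=0$, nobody enters $K$ and the previous argument applies.

A minor challenge $S$ of $E$ meets no free coalition, so it blocks all vectors of $X$. By a {\em minor block} we mean that $S$ blocks in favor of a member of $E\cap K$. A minor block replaces $E$ by $S$ as a tied coalition. It raises one payoff, changes no other, and leaves $K$ and $m$ as they were.

Start with the empty path. As long as there is a major challenge, or one appears after a single minor block, we can lower $\Phi$ by adding at most two blocks. Since $\Phi\ge0$, this stops after at most $(k+2)n$ blocks. We then have a path with no major challenge, and none appears after any single minor block. Let $X$, $F$ and $K$ refer to this path from now on.

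For each tied $E$ that has a minor challenge, fix an agent $o_E\in E\cap K$. Among the minor challenges $S$ of $E$, let $S_E$ maximize the surplus $\sigma_S(x,e_{o_E})$, and let $r_E$ be the maximum. These surpluses do not depend on $x\in X$. We claim that
\begin{equation}\label{star}
\text{if $T$ blocks a vector of $X$ and meets $S_E$, then $o_E\in T$.}
\end{equation}
Indeed, the minor block by $S_E$ in favor of $o_E$ changes only the payoff of $o_E$. If $o_E\notin T$, then $T$ would still block some version after it. Since $T$ meets the tied coalition $S_E$ and misses $o_E$, it would be a major challenge.

For $E'\ne E$, the coalition $S_{E'}$ does not contain $o_E$, so it is disjoint from $S_E$ by \eqref{star}. We can therefore let each $S_E$ in turn block in favor of $o_E$. This takes at most one block for each tied coalition of the resulting path, and tied coalitions have at least two members. The length of the path is thus as stated. The free coalitions are unaffected, and each $x\in X$ is replaced by
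\[
x'=x+\sum_Er_Ee_{o_E}.
\]

It remains to show that the new path is closed. Suppose that $T$ meets one of its tied coalitions and blocks some $x'$. Then $T$ blocks the corresponding $x\le x'$. It meets either an old tied coalition or some $S_E$, and in the latter case it meets $E$ by \eqref{star}. So $T$ is a challenge of the old path, and hence a minor challenge of some $E$. It contains $o_E$ and no other $o_{E'}$, so $x'_T=x_T+r_Ee_{o_E}$. Since $T$ blocks $x'$, Lemma~\ref{lem:surplus}(b) gives $\sigma_T(x,e_{o_E})>r_E$. This contradicts the definition of $r_E$.
\end{proof}

At the end of a closed path, the agents in $F$ take no further part in recontracting as long as the others only gain. The next lemma uses the choices that were left open to arrange this.

\begin{lemma}\label{lem:finish}
Consider a closed path and let $G=I\setminus F$. If the subgame on $G$ has a nonempty core, then some version of the path can be extended to the core by at most $|G|/2$ blocks.
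\end{lemma}

\begin{proof}
Let $(Q,z)$ be a core outcome of the subgame. Each free coalition $D$ lies in $G$ and blocks $0$ but not $z$. By Lemma~\ref{lem:surplus}(c), it can choose a vector below $z_D$. The other agents of $G$ have payoff zero, so there is an $x\in X$ with $x_G\le z$. We continue from this version.

As long as some $C\in Q$ has current payoffs different from $z_C$, let it block and choose $z_C$, which is efficient. The payoffs on $G$ stay below $z$. The tied coalitions are not touched, and neither is $C$ once it has formed. Each such $C$ is productive, so we stop after at most $|G|/2$ blocks, with the payoff vector $(x_F,z)\ge x$. No coalition in $G$ blocks this vector. A blocking coalition that meets $F$ would also block $x$, and so be a challenge.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:nl}, the core can be reached from every outcome
\begin{enumerate}
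\item[(a)] in at most $(k+\frac52)n$ blocks, if every subgame has a nonempty core;
\item[(b)] in at most $\frac92n$ blocks, if the core is nonempty and utility is transferable;
\item[(c)] in at most $\frac92n$ blocks, if the core is nonempty and $k=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the closed path of Lemma~\ref{lem:closed} and let $G=I\setminus F$. Part (a) follows from Lemma~\ref{lem:finish}. For (b) and (c), it suffices to show that the subgame on $G$ has a nonempty core. Let $(Q,z)$ be a core outcome of the whole game. No coalition in $G$ blocks $z$, so we only need to show that $z_G$ is attained by a partition of $G$. Since we can use the coalitions of $Q$ that lie in $G$, it is enough to partition $C\setminus F$ for each $C\in Q$ that meets $F$. As in the proof of Lemma~\ref{lem:finish}, there is an $x\in X$ with $x_G\le z_G$.

(b) Let $A$ be the union of the coalitions $C\in Q$ that meet $F$. None of them is a challenge, so $x(C)\ge v(C)=z(C)$ for each. On the other hand, $x(E)\le v(E)\le z(E)$ for each tied $E$, so $x(F)\le z(F)$. We also have $x\le z$ on $A\setminus F$. Adding up gives $z(A)\le x(A)\le z(A)$. Hence $x(C)=v(C)$ for each such $C$, and $x=z$ on $A\setminus F$.

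Let $i\in C\setminus F$ have $z_i>0$. Then $x_i>0$, so $i$ belongs to a free coalition $D$. If $D$ had a member outside $C$, it could give all of $v(D)$ to that member. This would bring $x(C)$ below $v(C)$ and make $C$ a challenge. Thus $D\subset C\setminus F$ and $z_D=x_D\in V(D)$. The set $C\setminus F$ therefore splits into free coalitions that attain $z$ and singletons with $z_i=0$.

(c) We use a counting argument familiar from matching theory. Let
\[
O=\{i\in I\mid x_i>z_i\},\qquad U=\{i\in F\mid x_i<z_i\}.
\]
We have $O\subset F$, so each agent in $O$ belongs to a tied pair. The partner is in $U$, since otherwise the pair would block $z$. Thus $|O|\le|U|$. Each agent in $U$ has $z_i>0$, and so belongs to a pair of $Q$. The partner is in $O$, since otherwise the pair would block $x$ and be a challenge. It follows that $Q$ matches $U$ onto $O$.

Let $C\in Q$ meet $F$. We show that $z_j=0$ for all $j\in C\setminus F$, so that $C\setminus F$ can be split into singletons. If $z_j>0$, then $C=\{i,j\}$ with $i\in F$. Since $j\notin O\cup U$, also $i\notin O\cup U$, which means that $x_i=z_i$. There is a version in which $j$ gets zero, because a free pair containing $j$ can give its surplus to the other member. The pair $C$ blocks this version, contrary to closedness.
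\end{proof}

Part (a) applies whenever an existence theorem for the core passes to submarkets. This is the case, for example, in the job markets of Kelso and Crawford~\cite{kc} with gross substitutes, where the utilities of the workers need not be quasilinear. Part (b) improves on the bound of \cite{brs2} for all $n>14$. Part (c) extends the path to stability of \cite{bk} from two-sided markets to all the markets of Example~\ref{ex:match} that have a stable outcome, and bounds its length.

\begin{corollary}\label{cor:four}
Under Assumption~\ref{ass:nl}, a nonempty core is accessible if $n\le4$.
\end{corollary}

\begin{proof}
For a closed path, either $G=I$ or $|G|\le2$. Games with at most two agents have a nonempty core, so Lemmas~\ref{lem:closed} and \ref{lem:finish} apply.
\end{proof}

\section{Convergence of random recontracting}\label{sec:random}

The paths constructed above are chosen with knowledge of the whole game. This section shows that agents who meet at random will follow them approximately. We need the following consequence of Lemma~\ref{lem:surplus}.

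\begin{lemma}\label{lem:pert}
Consider a path given by coalitions $S^1,\ldots,S^T$ and numeraires $g^1,\ldots,g^T$. If the initial payoffs and the numeraires are changed slightly, the same coalitions still give a path, and its final payoffs depend continuously on the changes.
\end{lemma}

\begin{proof}
The partitions, and thus the deserted agents, depend only on the coalitions. By Lemma~\ref{lem:surplus}, blocking is an open condition and the payoffs after a block are continuous in the numeraire and the previous payoffs. The claim follows by induction on $T$.
\end{proof}

\begin{remark}[Strict improvements]
Since strictly positive numeraires are dense, each of our paths can be changed into one of the same length where all members of every blocking coalition gain strictly, and which ends arbitrarily close to the core. One cannot ask for more. With three agents and $v(\{1,2\})=v(\{1,3\})=v(I)=1$, $v(\{2,3\})=0$, the only core payoff is $(1,0,0)$, and no strict improvement ends there.
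\end{remark}

Suppose that at each date, independently of the past, a coalition $S$ is drawn with a fixed probability $\pi_S>0$. A numeraire $g$ is then drawn from a distribution $\mu_S$ whose support is the unit simplex of $\reals^S$. If $S$ blocks the current payoffs, it does so with numeraire $g$. Otherwise nothing happens. Let $\tau_\varepsilon$ be the first date at which the payoffs are within distance $\varepsilon$ of those of a core outcome.

\begin{theorem}\label{thm:random}
Under the conditions of Theorem~\ref{thm:super} or of any part of Theorem~\ref{thm:main}, there are, for each $\varepsilon>0$, constants $c$ and $\rho<1$ such that
\[
\Pr(\tau_\varepsilon>t)\le c\rho^t
\]
for all $t$ and all initial outcomes. This holds also for $\varepsilon=0$ if Assumption~\ref{ass:sa} holds, each $\mu_S$ has an atom at every vertex, and the core payoffs contain a nonempty relatively open subset of the efficient vectors of $V(I)$.
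\end{theorem}

\begin{proof}
By the Markov property, it suffices to find $T$ and $p>0$ such that $\Pr(\tau_\varepsilon\le T)\ge p$ for all initial outcomes. Let $\varepsilon>0$. Each outcome has a path to the core. By Lemma~\ref{lem:pert} and the full support of the $\mu_S$, suitable $T$ and $p$ exist on a neighborhood of that outcome among those with the same partition. The outcomes with a given partition form a compact set, and there are finitely many partitions, so $T$ and $p$ can be chosen uniformly.

Let $\varepsilon=0$. We may assume that $I$ is productive, since otherwise every outcome is in the core. The map $g\mapsto\sigma_I(0,g)g$ takes the simplex continuously onto the efficient vectors of $V(I)$, so the given open set contains a strictly positive $z$. Use this $z$ in the proof of Theorem~\ref{thm:super}. The resulting path has at most $n+1$ blocks. All of them are in favor of a single agent, except possibly for a final segment given by observation (i). The probability of drawing a prescribed block in favor of a single agent is bounded away from zero.

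The final segment is of one of two kinds. Either $I$ moves from $0$ to $z$, or a coalition $S\ne I$ with zero payoffs blocks with a numeraire proportional to $z_S$ and leaves all other agents with zero, after which $I$ moves to $z$. Its payoffs depend only on $S$ and the numeraires, and not on the earlier path. By Lemma~\ref{lem:pert}, all nearby numeraires lead to an efficient vector of $V(I)$ close to $z$, and thus to the core. There are finitely many $S$, so this too has probability bounded away from zero.
\end{proof}

In particular, the payoffs almost surely have a cluster point in the core. If negotiations are closed as soon as no coalition can raise the payoffs of all its members by more than a given positive amount, they end in finite expected time. The last part of the theorem gives exact convergence in finite time, as in Green~\cite{gre}, for a process in which a proposer sometimes keeps the whole surplus.

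\section{Three illustrations}\label{sec:ex}

This section shows that the bounds and the hypotheses above cannot be improved much. All sets $V(S)$ below are subsets of $\reals^S_+$. Those that contain a nonzero vector are given by linear inequalities with positive coefficients, so Assumption~\ref{ass:nl} holds.

\begin{example}[The bound $n+1$ is optimal]\label{ex:opt}
Let $I=\{1,\ldots,n\}$ with $n\ge3$, and let
\begin{align*}
V(I)&=\{x\mid x(I)\le4n\},\\
V(I\setminus\{1\})&=\{x\mid x(I\setminus\{1\})\le1\},\\
V(I\setminus\{i\})&=\{x\mid x(I\setminus\{i\})\le4n,\ x_1+4x(I\setminus\{1,i\})\le8n\},\quad i\ne1.
\end{align*}
Let $V(S)=\{0\}$ for all other $S$. Assumption~\ref{ass:sa} holds. The vector with $z_1=0$ and $z_i=4n/(n-1)$ for $i\ne1$ is a core payoff, since $4z(I\setminus\{1,i\})\ge8n$.

No core payoff $x$ has $x_1\ge3n+1$. Indeed, such an $x$ would satisfy $x(I)=4n$ and $1\le x(I\setminus\{1\})\le n-1$. For an $i\ne1$ with $x_i>0$, both inequalities defining $V(I\setminus\{i\})$ would then be strict.

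Start from the partition $\{I\}$ and the payoffs $(3n+1,1,\ldots,1)$. A payoff can fall only when the agent is deserted, and each block deserts at most one agent. To reach the core, agent $1$ must be deserted, so $I\setminus\{1\}$ must block. It can do so only after each of its $n-1$ members has been deserted. After it has blocked, the payoffs add up to $1$, so another block is needed. Every path to the core thus has at least $n+1$ blocks.

The same game shows that the theorem of Sengupta and Sengupta~\cite{ss} does not extend. Under their rule, payoffs remain efficient in $V(I)$, and $x$ may be replaced by any such $y$ with $y_S\in V(S)$, $y_S\ge x_S$ and $y_S\ne x_S$ for some $S$. Let $x_1\ge3n+1$. If $1\in S$, then $y_1\ge x_1$. If $S=I\setminus\{1\}$, then $y_1\ge4n-1$. The inequality $x_1\ge3n+1$ is thus preserved, and the core is never reached.
\end{example}

\begin{example}[Transferable utility needs $n$ blocks]
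Let $n\ge3$, let $v(S)=|S|$ for $|S|\ge n-1$, and let $v(S)=0$ otherwise. The only core payoff is $(1,\ldots,1)$. Start from the partition $\{I\}$, with $n/(n-1)$ for each of the first $n-1$ agents and zero for the last. The first $n-1$ agents must all be deserted, one at a time, and the last block must be by $I$. At least $n$ blocks are needed, so Theorem~\ref{thm:main}(b) is optimal up to the constant.
\end{example}

\begin{example}[A nonempty core that is not accessible]
Let $I=\{1,\ldots,5\}$ and
\begin{align*}
V(\{i,j\})&=\{x\mid x_i+x_j\le2\},\quad 1\le i<j\le3,\\
V(\{4,5\})&=\{x\mid x_4+5x_5\le6\},\\
V(I)&=\{x\mid x(I)\le5\}.
\end{align*}
No other coalition with more than one member can form. The outcome with partition $\{I\}$ and payoffs $(1,\ldots,1)$ is in the core. Start from any outcome in which $\{4,5\}$ has formed with payoffs $(6,0)$. Neither $\{4,5\}$ nor $I$ blocks, and no other block touches $\{4,5\}$, so this pair stays forever. Hence $x_1+x_2+x_3\le2$ along every path, and some pair in $\{1,2,3\}$ always blocks. The theorem of K\'oczy and Lauwers~\cite{kl} thus fails without transferable utility. By Corollary~\ref{cor:four}, there is no smaller example.
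\end{example}

The results of this paper bound the length of the shortest path to the core, not the effort of finding it. The last blocks of our paths aim at a core outcome, and the constants in Theorem~\ref{thm:random} may be very poor for large $n$. We do not know whether the factor $k$ in Theorem~\ref{thm:main}(a) can be removed. We have also assumed that a coalition dissolves when it loses a member. In job markets it is natural to let a firm keep its remaining workers, as in the quasilinear model of \cite{fy}. Our proofs do not cover that rule.

\end{document}
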